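# A short proof of the chain theorem for static higher-order dependency pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The static higher-order dependency pair framework of Fuhs and Kop rests on one theorem: a non-terminating, properly applied, accessible function passing system has an infinite dependency chain that is computable and formative. We give a simpler proof of this theorem at full strength. (1) We show that the underlying computability predicate is just termination of a single relation, so that no theory of reducibility candidates is needed. (2) We treat both sides of a rule with one invariant. (3) We obtain formative reductions by a single induction. The only theorem used without proof is the Knaster–Tarski fixpoint theorem.

## 1 Introduction

Higher-order term rewriting combines rewrite rules with the typed $\lambda$-calculus. As in the first-order case, its termination is commonly proved with *dependency pairs* (DPs) [1]: an infinite reduction is shown to yield an infinite *chain* of function calls, and such chains are then ruled out. The more that is known about the chain, the easier the second task becomes.

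Fuhs and Kop [9] proved that, for a large class of systems, the chain may be taken to be both *computable* and *formative*. This *chain theorem* makes their DP framework sound. Its proof passes through fifteen auxiliary results in Appendices A and B.1 of [9]. In this paper, we give a shorter and more direct proof, which includes the construction of the computability predicate.

*Detailed contributions.* We keep the usual plan of moving from one minimal non-computable term to the next, and remove most of the machinery around it.

- In [9], the computable base-type terms form a set of reducibility candidates that satisfies a termination condition and a condition on accessible arguments. We show that the termination condition implies everything else. The set is then built from fixpoints on plain powersets. Its closure properties follow by inspecting the first step at the head of an infinite sequence.
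- One property of meta-terms, *validity*, travels down the left-hand side of a rule and up the right-hand side. It locates the next call and supplies the computability condition on chains. It also gives the first term of the chain and termination of $\beta$-reduction.
- Formative reductions are obtained by induction on the starting term alone, with no inner induction on the length of reductions.

*Related Work.* Computability, including its extension to open terms by substitution, is due to Tait [14]. Fixpoint constructions for positive inductive types go back to Mendler [13] and are used for rewriting in [5,6]. Static DPs were developed in, among others, [3,12]. Our induction over accessibility follows the pattern used by Blanqui [2,3]. Postponing steps to make a reduction formative is an idea from [11,8,9]. The definitions below are those of [9], as are the relation $\Rrightarrow_I$, the polarity argument in Lemma 15 and the term $w$ in Lemma 18. Our contribution is the reduction in Lemma 14 and the organisation of the proof that it permits.

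We know of no later proof of the full theorem. The frameworks of [10,7] concern constrained systems without $\lambda$-abstraction, and [10] quotes the existence of the computability predicate from [9]. The criterion of [4] handles dependent types, but uses syntactic matching and does not produce formative chains.

*Organisation of the paper.* § 2 and § 3 fix the formalism and the class of systems. § 4 states the theorem, § 5 proves it, and § 6 concludes.

## 2 Preliminaries

We first recall Algebraic Functional Systems with Meta-variables (AFSMs), and then the notion of computability that the theorem refers to.

### 2.1 Rewriting with AFSMs

Types are built with $\to$ from a set of *sorts* $\iota,\kappa$, also called base types. We are given typed function symbols $\mathcal F$, and infinitely many variables and meta-variables of each type. Each meta-variable has an *arity*. The letter $a$ stands for a function symbol or a variable.

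**Definition 1 (Meta-terms and patterns).** *Meta-terms* are the well-typed expressions generated by
$$s ::= a \mid s\ s \mid \lambda x.s \mid Z\langle s_1,\dots,s_k\rangle \qquad (k \text{ the arity of } Z),$$
taken modulo $\alpha$-conversion. *Terms* contain no meta-variables. We write $FV(s)$ for the free variables and $FMV(s)$ for the meta-variables of $s$, and call $s$ *closed* if $FV(s)=\emptyset$. *Patterns* are generated by $\ell ::= Z\langle x_1,\dots,x_k\rangle \mid \lambda x.\ell \mid a\ \ell_1\cdots\ell_n$, where the $x_i$ are distinct variables.

**Definition 2 (Substitution).** A *substitution* $\gamma$ maps the variables and meta-variables in its domain to terms of the same type. For $Z$ of arity $k$ we require $\gamma(Z)=\lambda y_1\dots y_k.u$, and put $Z\langle s_1,\dots,s_k\rangle\gamma=u[y_1:=s_1\gamma,\dots,y_k:=s_k\gamma]$. On the other constructs $\gamma$ acts as usual, avoiding capture.

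In [9], $\gamma(Z)$ may also be $\lambda y_1\dots y_j.u$ with $j<k$, and the result is then applied to the surplus arguments. Such a value acts exactly like $\lambda y_1\dots y_k.u\ y_{j+1}\cdots y_k$, so our convention loses nothing.

**Definition 3 (Rewriting).** A *rule* $\ell\Rightarrow r$ consists of closed meta-terms of equal type, where $\ell=\mathtt f\ \ell_1\cdots\ell_k$ is a pattern and $FMV(r)\subseteq FMV(\ell)$. An *AFSM* $(\mathcal F,\mathcal R)$ has a possibly infinite set $\mathcal R$ of rules. Its rewrite relation, also written $\Rightarrow$, is the closure under all contexts of the steps $(\lambda x.u)\ v\Rightarrow u[x:=v]$ and $\ell\gamma\Rightarrow r\gamma$, for $\ell\Rightarrow r$ in $\mathcal R$ and $\gamma$ with domain $FMV(\ell)$. Symbols that head a left-hand side are *defined*, and the others are *constructors*.

For each defined $\mathtt f$ we add a new constructor $\mathtt f^\sharp$ of the same type, and write $(\mathtt f\ \vec s)^\sharp=\mathtt f^\sharp\ \vec s$. From now on terms are over this extended signature. As in the definition of computable chains in [9], $\mathcal F$ is assumed to contain unused constructors of every type.

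We will use three elementary properties.

**(P1)** The relation $\Rightarrow$ is closed under substitution for variables. So $u\Rightarrow^*u'$ and $\vec v\Rightarrow^*\vec v'$ imply $u[\vec x:=\vec v]\Rightarrow^*u'[\vec x:=\vec v']$. By induction on $s$, if $\delta\Rightarrow^*\gamma$ pointwise, then $s\delta\Rightarrow^*s\gamma$.

**(P2)** Every term has one of the forms $\lambda x.u$, $\;a\ \vec s$ and $(\lambda x.u)\ v\ \vec w$. A *head step* is a step $(\ell\gamma)\ \vec w\Rightarrow(r\gamma)\ \vec w$ or $(\lambda x.u)\ v\ \vec w\Rightarrow u[x:=v]\ \vec w$. Any other step is *internal*: it keeps the form and rewrites one component $u$, $s_i$, $v$ or $w_j$. By (P1), if a reduction from $(\lambda x.u)\ v\ \vec w$ to $t$ contains a head step, then $u[x:=v]\ \vec w\Rightarrow^*t$.

**(P3)** The union of $\Rightarrow$ and the proper subterm relation $\rhd$ is well-founded on terminating terms, because a step in a subterm is also a step in the whole term.

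### 2.2 Computability

A *sort ordering* is a quasi-ordering $\succeq$ on sorts whose strict part $\succ$ is well-founded. We write $\approx$ for its equivalence.

**Definition 4 (Accessibility).** Let $\sigma=\sigma_1\to\dots\to\sigma_m\to\kappa$. Then:

- $\iota\succeq_+\sigma$ if $\iota\succeq\kappa$ and $\iota\succ_-\sigma_i$ for all $i$;
- $\iota\succ_-\sigma$ if $\iota\succ\kappa$ and $\iota\succeq_+\sigma_i$ for all $i$.

For a function symbol $\mathtt f:\sigma$, let $Acc(\mathtt f)=\{i\mid\kappa\succeq_+\sigma_i\}$. For a variable $x:\sigma$, let $Acc(x)=\{i\mid\kappa\succeq\text{the output sort of }\sigma_i\}$. The relation $\unrhd_{\mathtt{acc}}$ is the reflexive-transitive closure of the steps from $\lambda x.s$ to $s$, and from $a\ s_1\cdots s_n$ to $s_i$ where $i\in Acc(a)$ and $a\notin FV(s_i)$.

**Definition 5 (Computability).** Let $I$ be any set of base-type terms. By induction on types, a term $s:\sigma_1\to\dots\to\sigma_m\to\iota$ is *$I$-computable* if $s\ t_1\cdots t_m\in I$ for all $I$-computable $t_j:\sigma_j$.

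Between base-type terms, let $\mathtt f\ s_1\cdots s_m\Rrightarrow_I s_i\ \vec t$ whenever $i\in Acc(\mathtt f)$ and the terms $\vec t$ are $I$-computable. Let $\leadsto_I$ be the union of $\Rightarrow$ and $\Rrightarrow_I$, and put
$$W(I)=\{s\mid s\text{ has base type and terminates under }\leadsto_I\}.$$

The set $I$ is an *RC-set* if its elements terminate, it is closed under $\Rightarrow$, and it contains every base-type term headed by a variable or an abstraction whose one-step reducts all lie in $I$. A *computability set* is an RC-set $C$ with
$$C=\{s\in W(C)\mid \text{if } s\Rightarrow^*\mathtt f\ \vec s\text{ and }i\in Acc(\mathtt f)\text{, then }s_i\text{ is }C\text{-computable}\}.\tag{1}$$

These are exactly the sets that may serve as $C_{\mathcal R}$ in [9].

## 3 Restrictions

The theorem has two syntactic hypotheses.

**Definition 6.** An AFSM is *properly applied* if each defined $\mathtt f$ has a number $minar(\mathtt f)$ such that every left-hand side headed by $\mathtt f$ has exactly that many arguments, and every occurrence of $\mathtt f$ in a right-hand side has at least that many. For constructors we put $minar(\mathtt f)=0$.

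An AFSM is *accessible function passing* (AFP) if there is a sort ordering such that, for each rule $\mathtt f\ \ell_1\cdots\ell_k\Rightarrow r$ and each $Z\in FMV(r)$, we have $\ell_i\unrhd_{\mathtt{acc}}Z\langle\vec x\rangle$ for some $i$ and variables $\vec x$.

The variables $\vec x$ are distinct, since $\ell_i$ is a pattern. Computability is always taken with respect to a sort ordering that witnesses AFP.

**Example 7.** Let $\mathtt{lim}:(\mathtt{nat}\to\mathtt{ord})\to\mathtt{ord}$. The rule $\mathtt{plus}\ X\ (\mathtt{lim}\ H)\Rightarrow\mathtt{lim}\ (\lambda n.\mathtt{plus}\ X\ (H\ n))$ is properly applied. It is AFP with $\mathtt{ord}\succ\mathtt{nat}$.

*Discussion:* "Every occurrence" includes occurrences inside the arguments of meta-variables. This is how [9] explains the restriction in words, although its formal subterm relation has no clause for those arguments. They must be included for the theorem to hold, as the next example shows.

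**Example 8.** The rule $\mathtt{fix}\ (\lambda y.F\langle y\rangle)\ X\Rightarrow F\langle\mathtt{fix}\ (\lambda y.F\langle y\rangle)\rangle\ X$ loops for $F:=\lambda y.y$. Yet it has no dependency pairs in the sense of § 4, because $\mathtt{fix}$ has only one argument on the right.

## 4 Static dependency pairs and their chains

A *condition* is a pair $Z:i$ with $1\le i\le k$, where $k$ is the arity of $Z$. A substitution with $\gamma(Z)=\lambda y_1\dots y_k.u$ *respects* $Z:i$ if $y_i\in FV(u)$. It respects a set of conditions if it respects each of them.

**Definition 9 (Children).** For a set $A$ of conditions, the *$A$-children* of a meta-term are as follows.

| Meta-term | $A$-children |
|---|---|
| $\lambda x.u$ | $u$ |
| $a\ s_1\cdots s_n$ | all $s_j$ |
| $(\lambda x.u)\ s_0\cdots s_n$ | all $s_j$, and $u[x:=s_0]\ s_1\cdots s_n$ |
| $Z\langle t_1,\dots,t_k\rangle\ s_1\cdots s_n$ | all $s_j$, and those $t_i$ with $(Z:i)\in A$ |

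We write $s\unrhd_A t$ if $t$ is reached from $s$ by passing to an $A$-child zero or more times.

**Definition 10 (Static DPs).** Let $t=\mathtt g\ t_1\cdots t_k$ with $\mathtt g$ defined and $k=minar(\mathtt g)$. The pair $t\ (A)$ is a *candidate* of $r$ if $r\unrhd_A t\ \vec u$ for some possibly empty $\vec u$, and no $A'\subsetneq A$ has $r\unrhd_{A'}t$.

The set $SDP(\mathcal R)$ consists of the triples $\ell^\sharp\Rrightarrow metafy(t^\sharp)\ (A)$ for all rules $\ell\Rightarrow r$ and candidates $t\ (A)$ of $r$. Here $metafy$ replaces the free variables by distinct fresh meta-variables of arity $0$.

For instance, Ex. 7 gives $\mathtt{plus}^\sharp\ X\ (\mathtt{lim}\ H)\Rrightarrow\mathtt{plus}^\sharp\ X\ (H\ N)\ (\emptyset)$.

A pattern is *linear* if no meta-variable occurs twice in it. It is *fully extended* if every $Z\langle\vec x\rangle$ in it has all the variables bound above it among $\vec x$.

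**Definition 11 (Formative reductions).** For a pattern $\ell$, the *$\ell$-formative* reductions $s\Rightarrow^*\ell\gamma$ are generated by the following cases.

- **(F1)** $\ell$ is not both linear and fully extended.
- **(F2)** $\ell=Z\langle\vec x\rangle$ and $s=\ell\gamma$.
- **(F3)** $s=a\ s_1\cdots s_n$ and $\ell=a\ \ell_1\cdots\ell_n$, and each $s_i\Rightarrow^*\ell_i\gamma$ is $\ell_i$-formative.
- **(F4)** $s=\lambda x.s'$ and $\ell=\lambda x.\ell'$, and $s'\Rightarrow^*\ell'\gamma$ is $\ell'$-formative.
- **(F5)** $s=(\lambda x.u)\ v\ \vec w$, and $u[x:=v]\ \vec w\Rightarrow^*\ell\gamma$ is $\ell$-formative.
- **(F6)** $\ell$ is not of the form $Z\langle\vec x\rangle$, and there are a rule $\ell'\Rightarrow r'$, meta-variables $\vec Z$ and a substitution $\eta$ such that $s\Rightarrow^*(\ell'\ \vec Z)\eta$ is $(\ell'\ \vec Z)$-formative and $(r'\ \vec Z)\eta\Rightarrow^*\ell\gamma$ is $\ell$-formative.

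**Definition 12 (Chains).** An $(SDP(\mathcal R),\mathcal R)$-*chain* is a sequence of triples $(\rho_i,\ \ell_i^\sharp\eta_i,\ p_i\eta_i)$ such that, for all $i$:

- $\rho_i$ is an element $\ell_i^\sharp\Rrightarrow p_i\ (A_i)$ of $SDP(\mathcal R)$;
- $\eta_i$ has domain $FMV(\ell_i)\cup FMV(p_i)$ and respects $A_i$;
- $p_i\eta_i\Rightarrow^*\ell_{i+1}^\sharp\eta_{i+1}$ by internal steps.

The chain is *formative* if each of these reductions is $\ell_{i+1}^\sharp$-formative. It is *$\mathcal R$-computable*, with respect to a computability set $C$, if $(\lambda\vec y.v)\eta_i$ is $C$-computable whenever $p_i\unrhd_B v$, the substitution $\eta_i$ respects $B$, and $FV(v)=\{\vec y\}$.

We can now state the chain theorem.

**Theorem 13 (Fuhs and Kop [9]).** *Let $(\mathcal F,\mathcal R)$ be a properly applied, accessible function passing AFSM. Then a computability set exists. If $(\mathcal F,\mathcal R)$ is non-terminating, then for every choice of that set there is an infinite $\mathcal R$-computable formative $(SDP(\mathcal R),\mathcal R)$-chain.*

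## 5 Proving the chain theorem

Throughout this section, $(\mathcal F,\mathcal R)$ is properly applied and AFP.

### 5.1 Computability as termination

We begin by showing that most of Def. 5 is redundant.

**Lemma 14.** *A set $C$ of base-type terms is a computability set if and only if $C=W(C)$.*

*Proof.* If $s\Rightarrow^*\mathtt f\ \vec s$ has base type and $i\in Acc(\mathtt f)$, then $s\leadsto_C^+s_i\ \vec t$ for all $C$-computable $\vec t$ that bring $s_i$ to base type. Hence:

$(*)$ If all $\leadsto_C^+$-successors of $s$ lie in $C$, then $s$ meets the condition on accessible arguments in (1).

Suppose that (1) holds. Then $C\subseteq W(C)$, and $W(C)\subseteq C$ follows from $(*)$ by induction along $\leadsto_C$.

Conversely, let $C=W(C)$. Then $C$ is closed under $\leadsto_C$, so $(*)$ gives (1). The first two requirements on an RC-set are immediate. The third holds because a term headed by a variable or an abstraction has no $\Rrightarrow_C$-step. ∎

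It remains to solve the equation $C=W(C)$. We use the Knaster–Tarski theorem [15]: every inclusion-preserving map from a powerset to itself has a fixpoint.

**Lemma 15.** *There is a set $C$ with $C=W(C)$.*

*Proof.* Write $I\sqsubseteq_\iota J$ if $I$ and $J$ agree on all sorts $\prec\iota$, and $I$ is included in $J$ on all sorts $\approx\iota$. Assume this, and let $\kappa\preceq\iota$. For terms of type $\sigma$ we have:

- if $\kappa\succeq_+\sigma$, then $I$-computability implies $J$-computability;
- if $\kappa\succ_-\sigma$, then $J$-computability implies $I$-computability.

This follows by simultaneous induction on $\sigma$. Each statement uses the other for the argument types of $\sigma$. On the output sort, $I$ is included in $J$ in the first case, and they agree in the second.

Now consider a step $\mathtt f\ \vec s\Rrightarrow_J s_i\ \vec t$ from a term of sort $\kappa\preceq\iota$. As $i\in Acc(\mathtt f)$, its target has a sort $\preceq\kappa$, and $\kappa\succ_-\tau$ for the type $\tau$ of each $t_j$. So it is also a $\Rrightarrow_I$-step. Every $\leadsto_J$-sequence starting at a sort $\preceq\iota$ is therefore a $\leadsto_I$-sequence, which shows:
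$$I\sqsubseteq_\iota J\quad\text{implies}\quad W(I)\subseteq W(J)\text{ on all sorts }\preceq\iota.\tag{2}$$

For an $\approx$-class $E$, let $T_E$ be the set of terms with a sort in $E$. We define $C_E\subseteq T_E$ by recursion along $\succ$. Let $L_E$ be the union of the $C_{E'}$ with $E'\prec E$. By (2), the map $X\mapsto W(L_E\cup X)\cap T_E$ preserves inclusion on subsets of $T_E$. Let $C_E$ be a fixpoint of it.

Put $C=\bigcup_E C_E$. For $\iota\in E$, the sets $C$ and $L_E\cup C_E$ are related by $\sqsubseteq_\iota$ in both directions. So (2) gives $W(C)\cap T_E=W(L_E\cup C_E)\cap T_E=C_E$ for every $E$. ∎

Fix any $C$ with $C=W(C)$. We write "computable" for "$C$-computable" and $\leadsto$ for $\leadsto_C$. Since $C$ is closed under $\leadsto$, reducts of computable terms are computable. By definition, so is the application of one computable term to another. We use both facts without mention.

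A term $\mathtt f\ s_1\cdots s_k$ with $k=minar(\mathtt f)$ is *minimal non-computable* (MNC) if it is not computable, but all $s_i$ are.

**Lemma 16.**

1. *Variables are computable, and computable terms terminate.*
2. *If $v$ and $u[x:=v]\ \vec w$ are computable, then so is $(\lambda x.u)\ v\ \vec w$.*
3. *If $\mathtt f\ s_1\cdots s_k$ is MNC, then there are a rule $\ell=\mathtt f\ \ell_1\cdots\ell_k\Rightarrow r$ and a substitution $\gamma$ on $FMV(\ell)$ such that $s_i\Rightarrow^*\ell_i\gamma$ for all $i$ and $r\gamma$ is not computable. In particular, all constructors are computable.*

*Proof.* (1) We use induction on the type. Computable arguments $\vec t$ of $x$ terminate by the induction hypothesis. Only internal steps are possible from $x\ \vec t$, so it lies in $W(C)=C$. If $s$ is computable, apply it to variables $\vec z$, which are computable by the induction hypothesis. Then $s\ \vec z\in C$ terminates, and so does $s$.

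(2) By appending computable arguments to $\vec w$, we may assume base type. The terms $v$ and $u[x:=v]\ \vec w$ terminate, hence so do $u$ and $\vec w$. An infinite $\leadsto$-sequence from $(\lambda x.u)\ v\ \vec w$ must therefore take a head step after finitely many internal ones. By (P2) it then reaches a reduct of $u[x:=v]\ \vec w$. That reduct lies in $C=W(C)$, a contradiction.

(3) There are computable $s_{k+1},\dots,s_m$ and an infinite $\leadsto$-sequence from the base-type term $\mathtt f\ s_1\cdots s_m$. All $s_i$ terminate, so the sequence has a first step that is not internal. This step starts from some $\mathtt f\ s_1'\cdots s_m'$ with $s_i\Rightarrow^*s_i'$, and its target is not in $C$.

All $s_i'$ are computable, so a $\Rrightarrow_C$-step would lead into $C$. The step is thus a head step, with $s_i'=\ell_i\gamma$ for $i\le k$ and target $(r\gamma)\ s_{k+1}'\cdots s_m'$. Hence $r\gamma$ is not computable.

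Finally, a non-computable constructor would be MNC without heading any rule. ∎

*Discussion:* In [9], the fixpoints are taken in lattices of RC-sets. That requires a least RC-set, a check of the lattice structure, and monotonicity of both conditions in (1). Abstractions are then handled through a theory of neutral terms. Lemma 14 removes the need for all of this except the monotonicity statement (2).

### 5.2 Valid meta-terms

Fix a substitution $\gamma$ whose domain is a finite set of meta-variables. In this subsection, all meta-variables come from that domain.

**Definition 17 (Validity).** An *environment* is a substitution $\theta$ that extends $\gamma$ by mapping finitely many variables to computable terms. A meta-term $s$ is *valid* (for $\gamma$) if $s\theta$ is computable for every environment $\theta$.

Variables are valid by Lemma 16(1), and validity is preserved by application. A closed $s$ is valid exactly if $s\gamma$ is computable. We write $\theta_{x\mapsto v}$ for $\theta$ with its value at $x$ changed to $v$.

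**Lemma 18.**

1. *$\lambda x.s$ is valid if and only if $s$ is valid.*
2. *If $s$ is valid and $s\unrhd_{\mathtt{acc}}t$, then $t$ is valid.*

*Proof.* (1) There is a head step $((\lambda x.s)\theta)\ v\Rightarrow s\theta_{x\mapsto v}$. For computable $v$, one side is computable exactly if the other is, by Lemma 16(2). As $\theta$ and $v$ vary, $\theta_{x\mapsto v}$ ranges over all environments.

(2) By (1), it suffices to treat a step from $s=a\ s_1\cdots s_n$ to $s_i$, where $i\in Acc(a)$ and $a\notin FV(s_i)$. Take an environment $\theta$ and computable $\vec t$ such that $q=(s_i\theta)\ \vec t$ has a base type $\kappa$. We must show that $q\in C$. Let $\vec z$ be variables such that $s\ \vec z$ has a base type $\iota$.

If $a$ is a function symbol, then $(s\theta)\ \vec z\in C$ and $(s\theta)\ \vec z\Rrightarrow_C q$, so $q\in C$.

If $a$ is a variable, then $\iota\succeq\kappa$. Take a constructor $\mathtt c:\kappa\to\iota$, so that $1\in Acc(\mathtt c)$. Let $w=\lambda y_1\dots y_m.\mathtt c\ (y_i\ \vec t)$, with fresh $\vec y$ chosen so that $w$ has the type of $a$. For computable $\vec v$, the term $\mathtt c\ (v_i\ \vec t)$ is computable by Lemma 16(3). So $w$ is computable, by $m$ uses of Lemma 16(2). Since $a\notin FV(s_i)$, we have
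$$(s\theta_{a\mapsto w})\ \vec z\ \Rightarrow^*\ \mathtt c\ q\ \Rrightarrow_C\ q.$$
The first term is in $C$ by validity of $s$. Hence $q\in C$. ∎

**Corollary 19.**

1. *If there is no MNC term, then $\Rightarrow$ is terminating.*
2. *There is no infinite sequence of meta-terms in which each is an $A$-child of the one before.*

*Proof.* (1) Without MNC terms, every function symbol is computable. Take $\gamma$ empty. By structural induction and Lemma 18(1), every term is valid, hence computable, hence terminating.

(2) A system without rules has no MNC term, by Lemma 16(3). So (1) shows that $\beta$-reduction terminates over any signature. Now read meta-variables as function symbols and $Z\langle\vec t\rangle$ as $Z\ \vec t$. Passing to a child becomes a $\beta$-step or a $\rhd$-step, and (P3) applies. ∎

Lemma 18(2) carries validity down a left-hand side to its meta-variables. The next lemma shows that, on the way up the right-hand side, validity can be lost only at a function symbol. Let $A_\gamma$ be the finite set of all conditions that $\gamma$ respects.

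**Lemma 20.** *Suppose that $r$ is not valid, and that for each $Z\in FMV(r)$ some $Z\langle\vec x\rangle$ with distinct variables $\vec x$ is valid. Then there is a function symbol $\mathtt g$ with $r\unrhd_{A_\gamma}\mathtt g\ t_1\cdots t_n$, where $\mathtt g\ t_1\cdots t_n$ is not valid, but $v$ is valid whenever $t_j\unrhd_{A_\gamma}v$ for some $j$.*

*Proof.* By Corollary 19(2), there is a non-valid $t$ with $r\unrhd_{A_\gamma}t$ such that everything reached from $t$ in one or more $A_\gamma$-child steps is valid. It suffices to show that $t$ would be valid if its head were not a function symbol.

- For $t=x\ \vec s$, use that validity is preserved by application.
- For $t=\lambda x.u$, use Lemma 18(1).
- For $t=(\lambda x.u)\ s_0\ \vec s$, the head step from $t\theta$ leads to $(u[x:=s_0]\ \vec s)\theta$. This term and $s_0\theta$ are computable, so Lemma 16(2) applies.
- For $t=Z\langle t_1,\dots,t_k\rangle\ \vec s$, write $\gamma(Z)=\lambda y_1\dots y_k.u$. Given $\theta$, let $v_i=t_i\theta$ if $y_i\in FV(u)$, and $v_i=x_i$ otherwise. In the first case $t_i$ is a child of $t$, so every $v_i$ is computable. Hence
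$$Z\langle\vec t\rangle\theta=u[\vec y:=\vec v]=Z\langle\vec x\rangle(\gamma\cup[\vec x:=\vec v])$$
is computable. So $Z\langle\vec t\rangle$ is valid, and therefore so is $t$. ∎

*Discussion:* Validity of $Z\langle\vec x\rangle$ is exactly what Lemma 18 delivers and what Lemma 20 consumes. Unlike [9], we need no separate lemma simulating $\unrhd_{\mathtt{acc}}$ by reductions, and no conversion to and from computability of $\gamma(Z)$. Fixing the single set $A_\gamma$ also avoids minimising over meta-terms and condition sets together.

### 5.3 Formative reductions

To pass under binders, we have to allow patterns with free variables. Say that $\gamma$ *fits* a pattern $\ell$ if its domain is $FMV(\ell)$, and $x\notin FV(\gamma(Z))$ whenever $x$ occurs free in $\ell$ as an argument of $Z$. For closed $\ell$, only the domain matters.

**Lemma 21.** *Let $s$ be terminating and $s\Rightarrow^*\ell\gamma$, where $\gamma$ fits the pattern $\ell$. Then there is an $\ell$-formative reduction $s\Rightarrow^*\ell\delta$ such that $\delta$ fits $\ell$ and $\delta\Rightarrow^*\gamma$.*

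*Proof.* We use induction on $s$ along $\Rightarrow\cup\rhd$, see (P3), for all $\ell$ and $\gamma$ at once. Take the first of the following cases that applies.

(a) *$\ell$ is not both linear and fully extended.* Take $\delta=\gamma$ and use (F1).

(b) *$\ell=Z\langle\vec x\rangle$.* Since $\gamma$ fits $\ell$, we have $\gamma(Z)=\lambda\vec x.(\ell\gamma)$. Take $\delta(Z)=\lambda\vec x.s$ and use (F2).

(c) *All steps are internal.* Then $s$ and $\ell$ have the same form.

If $s=a\ \vec s$ and $\ell=a\ \vec\ell$, apply the induction hypothesis to each $s_i\Rightarrow^*\ell_i\gamma$, with $\gamma$ restricted to $FMV(\ell_i)$. By linearity, the resulting substitutions have disjoint domains. Take their union and use (F3).

If $s=\lambda x.s'$ and $\ell=\lambda x.\ell'$ with $x$ fresh, then $\gamma$ fits $\ell'$, and the induction hypothesis for $s'\Rightarrow^*\ell'\gamma$ gives $\delta$. As $\ell$ is fully extended, $x$ is an argument of every meta-variable in $\ell'$. As $\delta$ fits $\ell'$, no $\delta(Z)$ has $x$ free. So $\ell\delta=\lambda x.(\ell'\delta)$, and (F4) applies.

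(d) *The first head step is a $\beta$-step.* By (P2), $s=(\lambda x.u)\ v\ \vec w$ and $s\Rightarrow u[x:=v]\ \vec w\Rightarrow^*\ell\gamma$. Use the induction hypothesis and (F5).

(e) *The first head step uses a rule $\ell'\Rightarrow r'$.* Taking fresh meta-variables $\vec Z$ of arity $0$ for the surplus arguments, we can write the reduction as
$$s\Rightarrow^*(\ell'\ \vec Z)\eta\Rightarrow(r'\ \vec Z)\eta\Rightarrow^*\ell\gamma.$$
Its first part is internal, and $\eta$ fits the closed pattern $\ell'\ \vec Z$. So case (a) or (c), already proved for $s$, gives a formative reduction $s\Rightarrow^*(\ell'\ \vec Z)\eta'$ with $\eta'\Rightarrow^*\eta$. By (P1), $s\Rightarrow^+(r'\ \vec Z)\eta'\Rightarrow^*\ell\gamma$. Apply the induction hypothesis to $(r'\ \vec Z)\eta'$ and use (F6). ∎

### 5.4 The main result

*Proof of Theorem 13.* By Lemmas 14 and 15, computability sets exist, and each of them satisfies $C=W(C)$. Fix one, and assume non-termination. By Corollary 19(1), there is an MNC term.

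From any MNC term $q$ we will construct a DP $\ell^\sharp\Rrightarrow p\ (A)$ in $SDP(\mathcal R)$, a substitution $\eta$ on $FMV(\ell)\cup FMV(p)$ that respects $A$, and an MNC term $q'$, such that:

- **(i)** there is an $\ell^\sharp$-formative reduction $q^\sharp\Rightarrow^*\ell^\sharp\eta$ by internal steps;
- **(ii)** $p\eta=q'^\sharp$;
- **(iii)** $(\lambda\vec y.v)\eta$ is computable whenever $p\unrhd_Bv$, $\eta$ respects $B$, and $FV(v)=\{\vec y\}$.

Repeating the construction from $q'$ then yields the required infinite chain.

*The rule.* Lemma 16(3) gives a rule $\ell=\mathtt f\ \vec\ell\Rightarrow r$ and a substitution $\gamma_0$ such that $q^\sharp\Rightarrow^*\ell^\sharp\gamma_0$ and $r\gamma_0$ is not computable. The term $q^\sharp$ is a constructor applied to computable terms, so it is computable and terminates. Lemma 21 thus gives an $\ell^\sharp$-formative reduction $q^\sharp\Rightarrow^*\ell^\sharp\gamma$ with $\gamma\Rightarrow^*\gamma_0$. Its steps are internal, because $\mathtt f^\sharp$ heads no rule.

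From here on, validity refers to $\gamma$. Each $\ell_i\gamma$ is a reduct of an argument of $q$, so the closed patterns $\ell_i$ are valid. By AFP and Lemma 18(2), each $Z\in FMV(r)$ has a valid $Z\langle\vec x\rangle$ with distinct $\vec x$. On the other hand, $r$ is not valid, since $r\gamma\Rightarrow^*r\gamma_0$.

*The next call.* Take $\mathtt g\ t_1\cdots t_n$ from Lemma 20, and an environment $\theta$ that makes it non-computable. Let $k=minar(\mathtt g)$. Each occurrence of a function symbol in a child stems from an occurrence in the parent, and has at least as many arguments as that one. As the AFSM is properly applied, it follows that $n\ge k$.

Put $t=\mathtt g\ t_1\cdots t_k$ and $q'=t\theta$. All $t_j\theta$ are computable, whereas $q'\ (t_{k+1}\theta)\cdots(t_n\theta)$ is not. So $q'$ is MNC, and $\mathtt g$ is defined by Lemma 16(3).

*The dependency pair.* Choose a minimal $A\subseteq A_\gamma$ such that $r\unrhd_At\ \vec u$ for some possibly empty $\vec u$. Then $t\ (A)$ is a candidate of $r$. Let $\vec z$ list the free variables of $t$, and put
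$$p=metafy(t^\sharp)=t^\sharp[\vec z:=\vec X],\qquad\eta=\gamma\cup[\vec X:=\vec z\theta].$$
Then $\ell^\sharp\Rrightarrow p\ (A)$ is in $SDP(\mathcal R)$, and $\eta$ has the right domain and respects $A$. Since $\ell^\sharp\eta=\ell^\sharp\gamma$ and $p\eta=t^\sharp\theta$, both (i) and (ii) hold.

*Computability.* It remains to prove (iii). If $v=p$, then $v$ is closed and $v\eta=q'^\sharp$ is a constructor applied to computable terms.

Otherwise $t_j[\vec z:=\vec X]\unrhd_Bv$ for some $j\le k$. We may name the variables freed along the way apart from $\vec z$, since this does not change $\lambda\vec y.v$. Def. 9 treats a meta-variable of arity $0$ just like a free variable, and the conditions in $B$ on meta-variables of $r$ belong to $A_\gamma$. Hence $v=v'[\vec z:=\vec X]$ for some $v'$ with $t_j\unrhd_{A_\gamma}v'$. This $v'$ is valid by Lemma 20, and so is $\lambda\vec y.v'$ by Lemma 18(1). Therefore $(\lambda\vec y.v)\eta=(\lambda\vec y.v')\theta$ is computable. ∎

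Every term $p_i\eta_i$ in the chain is computable, so its subterms terminate. The chain is therefore also *minimal* in the sense of [9].

## 6 Conclusions and Future Work

We have proved the chain theorem of [9] from the equation $C=W(C)$, the notion of validity, and one postponement lemma. The proof covers infinite sets of rules and sorts, rules of functional type, right-hand sides that are not $\beta$-normal, and types that are positive without being strictly positive. It applies to every set $C$ admitted in [9], so the chains it produces are the ones that the processors of that paper expect.

We have not revisited those processors, nor the extension of computability to abstract relations in Appendix A of [9], which the theorem does not need. Natural next steps are to carry Lemma 14 over to the constrained frameworks of [10,7], and to formalise the argument in a proof assistant.
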